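\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mmse}{\operatorname{mmse}}

\begin{document}

\title{Secrecy Capacity of Spatially Sparse Massive MIMO Channels via Per-Beam Coding and Artificial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sparse millimeter-wave massive multiple-input multiple-output (MIMO) wiretap channel in which the transmitter knows the dominant beams of the legitimate user but not those of the eavesdropper. Xu, Xu, Ng, and Swindlehurst approximated the rate of one Gaussian scheme for this channel. We determine its secrecy capacity, over all inputs and all prefix channels, to first order in the number $N$ of antennas. The answer is a finite-dimensional variational formula. It holds for every power, every level of sparsity, and all proportions of radio-frequency (RF) chains, provided that the coherence time of the eavesdropper's sparsity pattern tends to infinity and is $o(N)$. Capacity is achieved by time sharing and by superposing on each beam a separately coded layer, a jointly coded layer, and Gaussian artificial noise. With $o(N)$ data beams we obtain a closed form, with no upper limit on the coherence time. It shows exactly when the Gaussian scheme is optimal, and that the capacity can be positive when that scheme has rate zero.
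\end{abstract}

\section{Introduction}

The secrecy capacity of a wiretap channel is a maximum over an input and an auxiliary variable \cite{CK}. For fading MIMO channels with only statistical channel state information (CSI) at the transmitter, this maximum is hard to evaluate. Most analyses therefore fix a Gaussian input, often with artificial noise (AN) \cite{GN}.

Xu, Xu, Ng, and Swindlehurst \cite{Xu} took this approach for spatially sparse channels. They sent Gaussian data on dominant beams of the legitimate user and AN on the nondominant beams. Their Theorem~1 approximates the resulting secrecy rate when both receivers have many more RF chains than there are data beams. They define the secrecy capacity but do not evaluate it. For a related beam-domain model with known eavesdropper statistics, the authors of \cite{Wu} optimized a lower bound on the Gaussian secrecy rate.

Gaussian inputs were proved optimal for degraded Rayleigh channels in \cite{Lin}, and for channels that are less noisy on average in \cite{Leroy}. Sparse channels are in general not ordered in these ways, since each receiver can be the stronger one on some beams. Without an ordering, discrete inputs can outperform Gaussian inputs even with one antenna \cite{LYT}. For parallel and slowly fading channels, it is known that separate codebooks limit the leakage on each subchannel to the rate of its codebook \cite{GLE,LPV}. We borrow this idea. The new difficulty is that beams interfere, so the effective signal-to-noise ratio (SNR) of each beam depends on the entire code.

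Our contributions are the following.

1) We determine the large-system secrecy capacity for the architecture of \cite{Xu}, and also for a transmitter that may use all beams arbitrarily (Theorem~\ref{th1}). The converse allows any dependence across beams and time, and assumes no ordering of the channels.

2) For few data beams, we give the capacity in closed form and compute the exact loss of Gaussian signalling (Theorem~\ref{th2} and Corollary~\ref{cor}).

Section~II describes the model, Sections~III and IV state the results, Section~V gives an example, and Section~VI concludes. The proofs are in the appendices.

\emph{Notation}: Logarithms are natural, $\ell(x)=\log(1+x)$, and $[x]^+=\max\{x,0\}$. The symbols $\vee$, $\wedge$, and $\le$ act entrywise on arrays. Integrals are oriented. The Hamming distance is $d_H$.

\section{System Model}

\subsection{Channel Model}

We use the virtual channel of \cite{Xu} after receive beam selection. Alice has $N$ beams. Bob and Eve have $M_r=\alpha N$ and $M_e=\beta N$ RF chains. Fix $\rho,\eta\in(0,1)$. Bob's gain $b_j$ on beam $j$ is $1$ on a known set of $\rho N$ dominant beams and $\eta$ elsewhere. Eve's gain $e_j$ is $1$ on a uniformly random set of $\rho N$ beams and $\eta$ elsewhere. In scalar formulas, $e$ equals $1$ with probability $\rho$ and $\eta$ otherwise.

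Eve's pattern stays fixed for $n$ slots and is then drawn afresh. The rate in \cite{Xu} does not depend on this coherence time, which is left unspecified there. For an input $X\in\mathbb C^{N\times n}$ with columns $X_\tau$, the outputs are
\begin{align}
Y_\tau&=N^{-1/2}G_\tau\diag(b)^{1/2}X_\tau+\mathbf n_\tau,\\
Z_\tau&=N^{-1/2}H_\tau\diag(e)^{1/2}X_\tau+\sigma\mathbf n'_\tau .
\end{align}
All entries of $G_\tau,H_\tau,\mathbf n_\tau,\mathbf n'_\tau$ are independent $\mathcal{CN}(0,1)$. The case $\sigma=0$ is that of \cite{Xu}. Receivers know their channels, so we regard $G$ as part of $Y$ and $(H,e)$ as part of $Z$. Alice knows none of $G,H,e$.

\subsection{Secure Transmission over a Sparse Channel}

The power constraint is $\E\|X\|^2\le nNP$, where $P>0$. We consider two architectures.
\begin{itemize}
\item \emph{Hybrid} \cite{Xu}. Alice chooses the input on $M_t\le\rho N$ fixed dominant beams, and the other dominant beams are idle. The nondominant beams carry i.i.d.\ $\mathcal{CN}(0,q_0)$ AN, independent of everything else. Here $q_0=(1-\phi)P/(1-\rho)$ and $\phi\in(0,1)$.
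\item \emph{Unrestricted}. Alice chooses the input on all beams.
\end{itemize}
The active dominant beams form class 1, and the nondominant beams form class 2. Their fractions are $w_1=M_t/N$ (hybrid) or $w_1=\rho$ (unrestricted), and $w_2=1-\rho$. A beam whose input Alice chooses is called \emph{free}.

The secrecy capacity per slot is
\begin{align}\label{CS}
C_S=\frac1n\sup_{(Q,V)\to X\to(Y,Z)}\big[I(V;Y|Q)-I(V;Z|Q)\big].
\end{align}
This is the expression of \cite{CK}, with the time-sharing variable $Q$ that a cost constraint requires \cite{Sree}.

\section{Secrecy Capacity Analysis}

A \emph{design} $\theta$ assigns to each class $i$ numbers $p_i\ge p_i'\ge q_i\ge0$ and $r_i\ge0$. Each beam in the class carries the sum of three signals:
\begin{itemize}
\item a word of power $p_i-p_i'$ from the beam's own codebook, of rate $r_i$ and length $n$;
\item Gaussian data of power $p_i'-q_i$, coded jointly over all beams;
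\item Gaussian AN of power $q_i$.
\end{itemize}
In the hybrid case, $(p_2,p_2',q_2,r_2)=(q_0,q_0,q_0,0)$. If $\sigma=0$, we require $q_i>0$. The power of the design is $\pi(\theta)=w_1p_1+w_2p_2$. Let $\theta^\circ$ be the design $(q_i,q_i,q_i,0)_{i=1,2}$, which keeps only the AN. Define
\begin{align}
f_i(x)&=\min\{\ell(p_ix),\ r_i+\ell(p_i'x)\},\label{f}\\
\Phi^B_\theta(s)&=w_1f_1(s)+w_2f_2(\eta s)+s-\alpha\log s,\\
\Phi^E_\theta(t)&=\E[w_1f_1(te)+w_2f_2(te)]+\sigma^2t-\beta\log t,\\
R(\theta)&=\min\Phi^B_\theta-\min\Phi^B_{\theta^\circ}-\min\Phi^E_\theta+\min\Phi^E_{\theta^\circ},
\end{align}
where the minima are over $(0,\infty)$. Finally, let
\begin{align}\label{C}
\mathcal C=\sup\{\E R(\theta):\ \E\pi(\theta)\le P\},
\end{align}
where the supremum is over random designs with finitely many values.

\begin{theorem}\label{th1}
For either architecture, let $N\to\infty$ with $\alpha,\beta,w_1>0$ and $\rho,\eta,P,\phi,\sigma$ fixed. If $\sigma=0$, assume $\beta<w_1+w_2$.
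\begin{enumerate}
\item[(a)] If $n\to\infty$, then $\liminf C_S/N\ge\mathcal C$.
\item[(b)] If $n=o(N)$, then $\limsup C_S/N\le\mathcal C$.
\end{enumerate}
In particular, $C_S=N\mathcal C+o(N)$ when $n\to\infty$ and $n=o(N)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\textbf{Remark 1.} The excluded case is trivial. If $\sigma=0$ and $\beta\ge w_1+w_2$, Eve recovers $X$ by inverting her channel, so $C_S=0$.

\textbf{Remark 2.} The scheme of \cite{Xu} corresponds to $p_1=p_1'$ and $q_1\downarrow0$, without time sharing. The second branch of \eqref{f} describes a receiver that decodes the beam's own codeword. Beyond that point, a larger gain reveals nothing more about this layer.

\textbf{Remark 3.} The converse replaces each MIMO channel by parallel Gaussian channels (Lemma~\ref{dec}), removes the dependence across beams and slots (Lemma~\ref{par}), and reduces each beam to three signals (Lemma~\ref{red}). Lemma~\ref{dec} is a version, for arbitrary inputs, of the replica formula proved for i.i.d.\ inputs in \cite{RP,BMDK}. Its proof uses the row-by-row increments of \cite{RP} and an optimality argument suggested by the Hamilton--Jacobi method \cite{DM}.

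\section{Effects of Sparsity on Secrecy Capacity}

We now take few data beams, as in \cite{Xu}. Let $p=N\phi P/M_t$ be the power per data beam. Let $s_0,t_0>0$ be the unique solutions of
\begin{align}\label{st}
s_0+(1-\rho)\frac{\eta q_0s_0}{1+\eta q_0s_0}=\alpha,\qquad
\sigma^2t_0+(1-\rho)\,\E\frac{eq_0t_0}{1+eq_0t_0}=\beta .
\end{align}
Write $R_S$ for the exact secrecy rate of the Gaussian scheme of \cite{Xu}.

\begin{theorem}\label{th2}
Consider the hybrid architecture with $1\le M_t=o(N)$, and let $n\to\infty$ at any rate. If $\sigma=0$, assume $\beta<1-\rho$. Then, for fixed $q_0$ and uniformly in $p$,
\begin{align}
\frac{C_S}{M_t}&=\rho\left[\log\frac{1+ps_0}{1+pt_0}\right]^++(1-\rho)\left[\log\frac{1+ps_0}{1+\eta pt_0}\right]^++o(1),\label{few}\\
\frac{R_S}{M_t}&=\left[\rho\log\frac{1+ps_0}{1+pt_0}+(1-\rho)\log\frac{1+ps_0}{1+\eta pt_0}\right]^++o(1).\label{gauss}
\end{align}
\end{theorem}
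\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

For fixed $\phi$ and $P$ we have $p\to\infty$. Subtracting \eqref{gauss} from \eqref{few} gives the following.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th2}, with $\phi$ and $P$ fixed,
\begin{align}
\frac{C_S-R_S}{M_t}\to\left[\min\left\{\rho\log\frac{t_0}{s_0},\ (1-\rho)\log\frac{s_0}{\eta t_0}\right\}\right]^+ .
\end{align}
\end{corollary}

Thus the Gaussian scheme is suboptimal to first order exactly when $\eta<s_0/t_0<1$. Its limiting rate is positive only for $s_0/t_0>\eta^{1-\rho}$, whereas the limiting capacity is positive for $s_0/t_0>\eta$. The largest loss is $\rho(1-\rho)\log(1/\eta)$ per data beam, which is unbounded as $\eta\to0$.

\section{Numerical Results}

We evaluate the leading terms of Theorem~\ref{th2} for $N=128$, $M_t=4$, $M_r=M_e=16$, $\rho=1/4$, $\eta=0.1$, $\phi=0.6$, $P=2$, and $\sigma=0$. These are values of the asymptotic formulas, not simulations. We get $p=38.4$, $s_0\approx0.1158$, and $t_0=0.75$.

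With Gaussian inputs, Bob receives $2.45$ bits per data beam. Eve receives $4.90$ bits on her dominant beams and $1.96$ bits on the others, or $2.69$ on average. Hence \eqref{gauss} gives zero, while \eqref{few} gives a total of $1.47$ bits/s/Hz.

\section{Conclusions}

We determined the first-order secrecy capacity of the sparse massive MIMO wiretap channel, and showed that three signals per beam, with time sharing, achieve it. Two cases remain open. For bounded $n$, we have proved only that $\mathcal C$ is an upper bound. For $n$ of order $N$ or larger, with a number of free beams proportional to $N$, we have proved only that $\mathcal C$ is achievable.

\appendices
\section{Preliminary Lemmas}

For an array $S\ge0$, let $X[S]$ consist of the observations $\sqrt{S_i}X_i+\mathcal{CN}(0,1)$ with fresh independent noises. A vector $s\in\mathbb R_+^n$ stands for the array $(s_\tau)_{j,\tau}$, and $sb$ stands for $(s_\tau b_j)_{j,\tau}$. Given side information $U$, put $J(S)=I(X;X[S]|U)$. Let $\mmse_i(S)$ be the minimum mean-square error of $X_i$ given $(U,X[S])$. We use the following facts.

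(F1) $\partial J/\partial S_i=\mmse_i(S)$ \cite{GSV}. This error decreases as $S$ or the side information increases. By linear estimation, raising $S_i$ by $h$ turns an error $m$ into at most $m/(1+hm)$.

(F2) Hence $S_i\mmse_i(S)\le1$, and multiplying $S_i$ by $a$ changes $J$ by at most $|\log a|$.

(F3) If $O$ is the output of a channel whose randomness is independent of $(U,T,X)$, then $I(X;O|U,T)\le I(X;O|U)\le I(X;O|U,T)+H(T)$.

(F4) For $0<\delta<1$, replacing $X$ by $\tilde X$ changes $J(S)$ by at most
\[
-nN\log(1-\delta)+\delta^{-1}\max_iS_i\;\E\|X-\tilde X\|^2 .
\]
Indeed, $X[S]$ can be formed from $\tilde X[S/(1-\delta)]$ and $(X-\tilde X)[S/\delta]$, and (F2) applies.

(F5) Let $W$ be any random variable. A standard complex Gaussian vector $\Xi$ can be coupled to a copy $\Xi'$, independent of $W$, with $\E\|\Xi-\Xi'\|^2\le I(\Xi;W)$ \cite{Tal}. A vector with $N$ independent discrete entries can be coupled to a copy independent of $W$, at mean Hamming distance at most $\sqrt{NI/2}$, where $I$ is its mutual information with $W$ \cite{Mar}.

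(F6) Let $H$ be $\beta N\times N$ standard Gaussian. Let $D\ge0$ be diagonal and bounded, with empirical law tending to that of a variable $d$. Put $\Sigma=\sigma^2I+HDH^H/N$ with $\sigma>0$. Then \cite{SB,TV}
\[
N^{-1}\E\log\det\Sigma\to\min_{t>0}\{\E\ell(td)+\sigma^2t-\beta\log t\}+\beta\log\beta-\beta,
\]
and $N^{-1}\Tr\Sigma^{-1}$ tends in probability to the minimizer. Both statements extend to $\sigma=0$ if a limiting fraction greater than $\beta$ of the entries of $D$ is bounded away from zero. In that case the inverse Wishart moments give $\E\Tr\Sigma^{-2}=O(N)$, so the limit $\sigma\downarrow0$ is uniform.

\begin{lemma}\label{dec}
Suppose that $\|X_\tau\|^2\le\Lambda N$ for all $\tau$. Let $Y_\tau=N^{-1/2}G_\tau X_\tau+\mathbf n_\tau$ have $M=\alpha N$ rows, and put $\psi(s)=s-\alpha-\alpha\log(s/\alpha)$.

(a) For every deterministic $s\in(0,\infty)^n$,
\[
I(X;Y|U)\le I(X;X[s]|U)+N\sum_\tau\big(\psi(s_\tau)+2\Lambda s_\tau/\sqrt M\big).
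\]

(b) For $0<\epsilon<1/2$ there is a finite set $\mathcal G\subset(0,\alpha+1]$, depending only on $\epsilon,\alpha,\Lambda$, with the following property. Every $(U,X)$ can be coupled to a random $s\in\mathcal G^n$ such that
\[
I(X;Y|U)\ge I(X;X[s]|U,s)+N\E\sum_\tau\psi(s_\tau)-nN\big(C\epsilon+o(1)\big).
\]
Here $C$ depends only on $\alpha,\Lambda$, and $o(1)\to0$ as $N\to\infty$, uniformly in $n$ and $(U,X)$.
\end{lemma}

\begin{proof}
(a) Replace the slots one at a time, absorbing the observations of the other slots into $U$. It then suffices to treat $n=1$. Let $NA(k,r)$ be the information about $X$ in the first $k$ rows and $X[r]$, given $U$. By (F1), $A$ is concave in $r$ and $0\le\partial_rA\le\Lambda$. The Gaussian entropy bound and the inequality $\alpha\ell(m)\le sm+\psi(s)$ give
\[
A(k+1,r)-A(k,r)\le N^{-1}\ell(\partial_rA(k,r))\le\big(s\,\partial_rA(k,r)+\psi(s)\big)/M .
\]
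Let $\bar A(k,r)$ be the mean of $A(k,\cdot)$ over $[r,r+a]$, where $a=s/\sqrt M$. Since $\partial_r^2\bar A\ge-\Lambda/a$,
\[
\bar A(k+1,r)\le\bar A(k,r+s/M)+\psi(s)/M+\Lambda s^2/(2aM^2).
\]
Iterate this bound and use $A\le\bar A\le A+\Lambda a$.

(b) By (F3), adjoining $(\lceil\|X_\tau\|^2\rceil)_\tau$ to $U$ costs $O(n\log N)$. So assume that, given $U$, each $\|X_\tau\|^2$ lies in an interval of length one.

Let $1/\delta$ be a large integer depending on $\epsilon,\alpha,\Lambda$, and set
\[
\mathcal G=\{\epsilon+i\delta:i=0,1,\dots\}\cap(0,\alpha+1],\qquad
\mathcal K=\{\lfloor i\delta M\rfloor:0\le i\le1/\delta\}.
\]
For a state $T=(k,s)\in\mathcal K^n\times\mathcal G^n$, let $O(T)$ consist of $X[s]$ and the first $k_\tau$ rows of each slot. Put $d_\tau=\alpha+\epsilon-k_\tau/N$ and
\begin{align*}
c_\tau&=s_\tau-d_\tau-d_\tau\log(s_\tau/d_\tau)+\epsilon k_\tau/N\ge0,\\
\mathcal F(T)&=I(X;O(T)|U,T)+N\E\sum_\tau c_\tau .
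\end{align*}
Consider all random states coupled to $(U,X)$, with the channel randomness independent of $(U,X,T)$. Choose $T$ with $\mathcal F(T)$ within $1$ of the infimum. Comparison with the constant state $(M,\epsilon)$ gives
\begin{align}\label{start}
\mathcal F(T)\le I(X;Y|U)+nN\epsilon(\Lambda+\alpha)+1 .
\end{align}
We show that almost all $k_\tau$ vanish. Define
\[
m_\tau=N^{-1}\Tr\operatorname{Cov}(X_\tau|U,T,O(T)),\qquad
\mathcal A=\{\tau:\ell(m_\tau)<\log(d_\tau/s_\tau)-\epsilon/4\}.
\]

\emph{Step 1: $\E|\mathcal A|=o(n)$.} For $\tau\in\mathcal A$ we have $s_\tau<\alpha+\epsilon$. Raising these $s_\tau$ by $\delta$ therefore gives a state $T'$. The extra observations $X_\tau[\delta]$, $\tau\in\mathcal A$, add at most $N\delta\,\E\sum_{\mathcal A}m_\tau$ to the information. However, $\mathcal A$ depends on the channel randomness, and this dependence must be removed.

Let $\Xi$ collect all fading and noise variables, including extra noises for every slot. For fixed $(U,T,X,\mathcal A)$, let $v(x',\Xi)$ be the observed vector minus the noiseless output for the input $x'$, with the unused noise entries appended. Put
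\[
\Psi(\Xi)=-\log\int\exp(-\|v(x',\Xi)\|^2)\,\mathbb P(dx'|U,T).
\]
The map $\Xi\mapsto v$ is affine with Lipschitz constant $\sqrt{1+4\Lambda}$. By nonnegativity of relative entropy, the mean of $\|v\|^2$ under the normalized integrand is at most $\Psi$. Thus $\|\nabla\Psi\|^2\le4(1+4\Lambda)\Psi$, so $\sqrt\Psi$ is $\sqrt{1+4\Lambda}$-Lipschitz.

By (F5), there is a copy $\Xi'$ independent of $(U,T,X,\mathcal A)$ with $\E\|\Xi-\Xi'\|^2\le n\log2$. Jensen's inequality gives $\E\Psi(\Xi')=O(nN)$. By Cauchy--Schwarz, $|\E\Psi(\Xi)-\E\Psi(\Xi')|=O(n\sqrt N)$.

Subtract the mean noise energy from both expectations. The first becomes the information in the adaptive observations, because $\mathcal A$ is a function of $(U,T,O(T))$. The second becomes at least $I(X;O(T')|U,T,\mathcal A)$ with independent channel randomness, because a mismatched output density can only increase the mean information density. Removing the extra conditioning by (F3), we obtain
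\[
-1\le\mathcal F(T')-\mathcal F(T)\le N\delta\,\E\sum_{\tau\in\mathcal A}\big(1+m_\tau-d_\tau/s_\tau+O_\epsilon(\delta)\big)+o(nN).
\]
For small $\delta$, each summand is at most $-\epsilon/8$. This proves Step 1.

\emph{Step 2: the information in a row.} Let $T^-$ lower each nonzero $k_\tau$ to the preceding element of $\mathcal K$, thereby removing $h_\tau$ rows. Set $h_\tau=0$ if $k_\tau=0$. We claim that
\begin{align}\label{rows}
I(X;O(T)|U,T)-I(X;O(T^-)|U,T)\ge\E\sum_\tau h_\tau\ell(m_\tau)-o(nN).
\end{align}
Restore the rows one by one. Just before a row $\mathbf g$ of slot $\tau$ is restored, let $K$ be the posterior covariance of $X_\tau$, and put $\mu=\Tr K/N$. Let $\xi,\xi'$ be independent centered posterior samples divided by $\sqrt N$. Brackets denote posterior means. Since $\|X_\tau\|^2$ is known to within one,
\[
\Delta:=\big\langle|\|\xi\|^2-\mu|\big\rangle+\big\langle|\xi^H\xi'|\big\rangle
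\le\frac1N+2\sqrt{\frac{\Lambda\|K\|_F}N}+\frac{\|K\|_F}N .
\]
By linear estimation, the row lowers $\Tr K$ on average by at least
\[
\E_{\mathbf g}\frac{\|K\mathbf g^H\|^2}{N+\mathbf gK\mathbf g^H}\ge\frac{\|K\|_F^2}{N(1+2\Lambda)} .
\]
For the last inequality, diagonalize $K$ and apply Jensen's inequality with weight $|g_i|^2$ to the $i$th term. Summing over the rows of one slot gives $\sum\E\|K\|_F^2=O(N^2)$. Hence $\sum\E\Delta=O(N^{3/4})$.

Expanding the square and integrating over $\mathbf g$, as in \cite{DF}, gives
\[
\E_{\mathbf g}\big|\langle\exp(\mathrm i\operatorname{Re}(\bar z\,\mathbf g\xi))\rangle-\exp(-|z|^2\mu/4)\big|^2\le|z|^2\Delta,\qquad z\in\mathbb C .
\]
Along any sequence with $\Delta\to0$ and $\mu\to\mu_0$, the law of $\mathbf g\xi$ given $\mathbf g$ therefore tends weakly, in probability, to $\mathcal{CN}(0,\mu_0)$. Mutual information is weakly lower semicontinuous, and $\mu\in[0,\Lambda]$. So for each $\zeta>0$ there is a constant $C_{\zeta,\Lambda}$ such that the row supplies information at least $\ell(\mu)-\zeta-C_{\zeta,\Lambda}\Delta$. Also, the conditional mean of $m_\tau$ is at most $\mu$, so that of $\ell(m_\tau)$ is at most $\ell(\mu)$. Summing over rows and letting $\zeta\downarrow0$ proves \eqref{rows}.

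\emph{Step 3: conclusion.} By \eqref{rows},
\[
-1\le\mathcal F(T^-)-\mathcal F(T)\le\E\sum_\tau h_\tau\big(\log(d_\tau/s_\tau)-\epsilon-\ell(m_\tau)+O_\epsilon(\delta)\big)+o(nN).
\]
The bracket is bounded, and is at most $-\epsilon/2$ outside $\mathcal A$. For large $N$, $h_\tau\ge\delta M/2$ whenever $k_\tau>0$. Step 1 thus gives $\E\#\{\tau:k_\tau>0\}=o(n)$. If $k_\tau=0$, then $c_\tau\ge\psi(s_\tau)-\epsilon\log(1+1/\alpha)$. Finally, $I(X;O(T)|U,T)\ge I(X;X[s]|U,s)-O(n)$ by (F3). Substituting in \eqref{start} proves (b).
\end{proof}

Let $\mathcal M$ be the set of functions $m:[0,\infty)\to[0,\infty)$ such that
\[
m(u+h)\le\frac{m(u)}{1+hm(u)}\qquad(u,h\ge0).
\]
This set is convex. Write $g_q(u)=q/(1+qu)$. Then $m\in\mathcal M$ if and only if $m(u)=g_{p(u)}(u)$ for a nonincreasing function $p\ge0$. In particular, if $m$ meets $g_q$ at a point, then $m\ge g_q$ to the left of that point and $m\le g_q$ to the right. This is the single-crossing property of \cite{GWSV}.

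The next proof combines a telescoping sum, as in \cite{CK}, with the greedy bound for submodular functions \cite{Edm}.

\begin{lemma}\label{par}
Let $J(S)=I(X;X[S])$ and $J^\circ(S)=I(X;X[S]|V)$, where $\E\|X\|^2<\infty$. Fix positive vectors $s$ and $t\le t'$. Let the $e_j\in\{\eta,1\}$ be i.i.d. Let $s'\le s$ be a positive random vector with finitely many, totally ordered values. Assume that $e$, $s'$, and $(V,X)$ are independent. Then there are functions $m^\circ_{j\tau}\le m_{j\tau}$ in $\mathcal M$, with $m_{j\tau}(0)\le\E|X_{j\tau}|^2$, such that
\begin{align}\label{parineq}
\E\big[J(s'b)-J(te)+J^\circ(t'e)-J^\circ(sb)\big]
\le\sum_{j,\tau}\E\left[\int_{t_\tau e_j}^{s'_\tau b_j}m_{j\tau}+\int_{s_\tau b_j}^{t'_\tau e_j}m^\circ_{j\tau}\right].
\end{align}
\end{lemma}

\begin{proof}
Telescope both differences over the beams. In the $j$th term, earlier beams are at Eve's levels and later beams are at Bob's. Treat the earlier observations and $e_{<j}$ as side information. For $J^\circ$, this side information is more informative, since it includes $V$ and $t'\ge t$. In both cases it is independent of $e_j$. Fix $j$, and let $J,J^\circ$ now denote the resulting conditional informations, as functions of the levels on beams $j,j+1,\dots$.

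Choose an increasing path $\gamma$ of such levels that moves one coordinate at a time. It starts at $0$, visits all values of $s'b$ in order, and reaches $sb$. Put $A=sb_j$. The path next raises beam $j$ alone, first to $A\vee\eta t'$ and then to $A\vee t'$. Afterwards it tends to infinity in every coordinate.

Let $m_i(u)$ be the error $\mmse_i$ for $J$ at the last point of $\gamma$ whose $i$th coordinate is $u$. By (F1), $m_i\in\mathcal M$ and $m_i(0)\le\E|X_i|^2$. Integrating (F1) along $\gamma\wedge S$ gives
\[
J(S)\ge\sum_i\int_0^{S_i}m_i ,
\]
with equality when $S$ lies on $\gamma$. Apply the equality at $s'b$, and the inequality after replacing its $j$th row by $te_j$. The later beams cancel, leaving the first integrals in \eqref{parineq}.

For $u\ge A_\tau$, define $m^\circ_{j\tau}(u)$ at the same points of $\gamma$, using the error for $J^\circ$. For $u<A_\tau$, continue it by the curve $g_q$ that meets it at $A_\tau$. Then $m^\circ_{j\tau}\in\mathcal M$. We have $m^\circ_{j\tau}\le m_{j\tau}$ on $[A_\tau,\infty)$ by the comparison of side information, and on $[0,A_\tau]$ by single crossing.

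Put $B=t'e_j$, keep the later beams at $sb$, and display only the level of beam $j$. Both $A$ and $A\vee B$ lie on $\gamma$, so
\[
J^\circ(A\vee B)-J^\circ(A)=\sum_{\tau:B_\tau>A_\tau}\int_{A_\tau}^{B_\tau}m^\circ_{j\tau}.
\]
Now raise $B$ to $A\vee B$. If $B_\tau<A_\tau$, every point visited lies below the point of $\gamma$ that defines $m^\circ_{j\tau}(A_\tau)$. By (F1), the error at level $u\le A_\tau$ is then at least $m^\circ_{j\tau}(u)$. Hence
\[
J^\circ(A\vee B)-J^\circ(B)\ge\sum_{\tau:B_\tau<A_\tau}\int_{B_\tau}^{A_\tau}m^\circ_{j\tau}.
\]
Subtraction gives the second integrals in \eqref{parineq}.
\end{proof}

\begin{lemma}\label{red}
Let $m^\circ\le m$ belong to $\mathcal M$, and let $A,t>0$. There are $m(0)\ge p\ge p'\ge q\ge0$ and $r\ge0$ such that, with $f$ as in \eqref{f},
\[
\int_{te}^am+\int_A^{t'e}m^\circ\le f(a)-f(te)+\ell(qt'e)-\ell(qA)
\]
for all $0\le a\le A$, $t'\ge t$, and $e\in\{\eta,1\}$.
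\end{lemma}

\begin{proof}
Define $q$ by $g_q(A)=m^\circ(A)$, and put $\hat m=m\vee g_q\in\mathcal M$. On $[0,A]$ we have $\hat m=m$ and $m^\circ\ge g_q$. On $[A,\infty)$ we have $0\le\hat m-m\le g_q-m^\circ$. Therefore
\[
\int_{te}^a(m-\hat m)=\int_A^{A\vee te}(\hat m-m)\le\int_A^{t'e}(g_q-m^\circ).
\]
So we may replace $(m,m^\circ)$ by $(\hat m,g_q)$.

Let $g_p$ and $g_{p'}$ meet $\hat m$ at $\eta t$ and $t$, respectively. Then $m(0)\ge p\ge p'\ge q$. By single crossing, there are constants $c,c'$ such that
\[
\int_0^x\hat m\le c+\ell(px),\qquad\int_0^x\hat m\le c'+\ell(p'x)\qquad(x\ge0),
\]
with equality at $\eta t$ and $t$, respectively. Evaluation at $\eta t$ shows that $r=c'-c\ge0$. Thus $\int_0^x\hat m\le c+f(x)$, with equality at both values of $te$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{appB}

\subsection{Achievability}

By time sharing, it suffices to achieve $R(\theta)$ with power $\pi(\theta)$. Give each active beam $j$ the parameters of its class. Draw for it an independent codebook of $\lceil\exp(nr_j)\rceil$ words with i.i.d.\ $\mathcal{CN}(0,p_j-p_j')$ entries. Let $Q$ be the collection of codebooks, and let $W_j$ be a uniform index for beam $j$. Add the Gaussian data and the AN. Let $V$ consist of $W$ and the Gaussian data.

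For a set $\mathcal S$ of active beams, put $r(\mathcal S)=\sum_{j\in\mathcal S}r_j$. Let $\Sigma_{\mathcal S}$ be Bob's output covariance for independent inputs of powers $p_j'$ on $\mathcal S$ and $p_j$ elsewhere. Write $\Sigma_{\rm all}$ when $\mathcal S$ contains all active beams, and $\Sigma^\circ$ for the covariance with AN only. Let $\imath_{\mathcal S}$ be the logarithm of the ratio of two Gaussian densities of $Y$: that given all transmitted words, and that given only the words on $\mathcal S$.

The indices that agree with $W$ exactly on $\mathcal S$ have total prior probability at most $\exp(-nr(\mathcal S))$. Averaging over the untransmitted words with Jensen's inequality gives
\begin{align}\label{ach}
I(W;Y|Q)&\ge-\E\log\sum_{\mathcal S}\exp(-nr(\mathcal S)-\imath_{\mathcal S})\nonumber\\
&\ge\E\min_{\mathcal S}\{nr(\mathcal S)+\imath_{\mathcal S}\}-N\log2 .
\end{align}
The variable $\imath_{\mathcal S}$ is the sum over slots of $\log\det\Sigma_{\mathcal S}-\log\det\Sigma_{\rm all}$, plus the difference of two Gamma$(nM_r,1)$ variables. The determinant sum is $O(\sqrt n)$-Lipschitz in $G$. Gaussian concentration and H\"older's inequality give
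\[
\log\E\exp\big(z(\imath_{\mathcal S}-\E\imath_{\mathcal S})\big)=O(z^2nN)
\]
for small $|z|$, uniformly in $\mathcal S$. Taking $|z|$ of order $n^{-1/2}$ yields $\E\max_{\mathcal S}|\imath_{\mathcal S}-\E\imath_{\mathcal S}|=O(N\sqrt n)$.

Now add $I(V;Y|Q,W)=n\E[\log\det\Sigma_{\rm all}-\log\det\Sigma^\circ]$ to \eqref{ach}. Apply (F6) along subsequences on which the class fractions of the minimizing set converge. This gives
\[
I(V;Y|Q)\ge nN\big(\min\Phi^B_\theta-\min\Phi^B_{\theta^\circ}-o(1)\big).
\]

For Eve, let $t$ minimize $\Phi^E_\theta$. Given $e$, let $\mathcal S$ be the set of beams on which the second branch of \eqref{f} is the smaller at $te_j$. Reveal $W_{\mathcal S}$ and use the Gaussian entropy bound. With Eve's covariances in place of Bob's,
\begin{align*}
I(V;Z|Q)&\le n\E\big[r(\mathcal S)+\log\det\Sigma_{\mathcal S}-\log\det\Sigma^\circ\big]+N\log2\\
&\le nN\big(\min\Phi^E_\theta-\min\Phi^E_{\theta^\circ}+o(1)\big),
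\end{align*}
again by (F6). This proves (a).

\subsection{Converse for $\sigma>0$}

Independent repetition of $(Q,V,X)$ shows that $C_S$ does not decrease when $n$ is replaced by a multiple of $n$. We may therefore assume $n\to\infty$ as well as $n=o(N)$.

With $q_0$ fixed, \eqref{C} is concave and nondecreasing in the power budget. It is finite because $R(\theta)\le\alpha\pi(\theta)$. Hence there is $\lambda\ge0$ such that
\begin{align}\label{dual}
R(\theta)\le\mathcal C+\lambda(\pi(\theta)-P)\quad\text{for all }\theta.
\end{align}
Fix a large $\Lambda\ge P$ and a small $\epsilon>0$.

\emph{Step 1: a bound common to all designs.} Fix $s,t>0$. We claim that there are a finitely supported law $\nu$ on $(0,s]$ and a number $t'\in[t,t\vee(\beta/\sigma^2)]$ such that
\begin{align}\label{cert}
\int\Phi^B_\theta\,d\nu-\Phi^B_{\theta^\circ}(s)-\Phi^E_\theta(t)+\Phi^E_{\theta^\circ}(t')-\lambda(\pi(\theta)-P)\le\mathcal C+\epsilon
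\end{align}
for all $\theta$ with $\pi(\theta)\le2\Lambda$.

First fix $\theta$. We have
\begin{align*}
\min_{s'\le s}\Phi^B_\theta(s')-\Phi^B_{\theta^\circ}(s)&\le\min\Phi^B_\theta-\min\Phi^B_{\theta^\circ},\\
\min_{t'\ge t}\Phi^E_{\theta^\circ}(t')-\Phi^E_\theta(t)&\le\min\Phi^E_{\theta^\circ}-\min\Phi^E_\theta .
\end{align*}
Each inequality is immediate if the restricted range contains a global minimizer. Otherwise, take $s'=s$ or $t'=t$, and move both arguments to that minimizer, using that $\Phi_\theta-\Phi_{\theta^\circ}$ is nondecreasing for each receiver.

The function $\Phi^E_{\theta^\circ}$ increases beyond $\beta/\sigma^2$. Also $(\Phi^B_\theta)'\le1+2\Lambda$, so rounding $s'$ up to a fixed finite grid in $(0,s]$ costs at most $\epsilon$. By \eqref{dual}, each $\theta$ thus satisfies \eqref{cert} for some $\nu$ on this grid and some admissible $t'$.

The left side of \eqref{cert} is continuous and convex in $(\nu,\log t')$, which ranges over a compact convex set. It is also concavelike in $\theta$: any weighted average of its values at two designs is dominated, for all $(\nu,t')$, by its value at a single design. To see this, apply Lemma~\ref{red} in each free class to the weighted average of the two pairs $(f_i',g_{q_i})$, with $A=s$ in class 1 and $A=\eta s$ in class 2. These pairs lie in $\mathcal M$, and the resulting power is at most the average power. Under these conditions, Fan's minimax theorem \cite{Fan} allows the minimum and the supremum to be exchanged. This proves the claim.

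\emph{Step 2: truncation.} For any admissible $(Q,V,X)$, the objective in \eqref{CS} is
\begin{align}\label{four}
D=I(X;Y|Q)-I(X;Y|Q,V)-I(X;Z|Q)+I(X;Z|Q,V).
\end{align}
Set to zero every column with $\|X_\tau\|^2>\Lambda N$. The mean fraction of such columns is at most $P/\Lambda$. Condition on their locations using (F3), and bound the information in those slots by the Gaussian bound and Jensen's inequality. Each term of \eqref{four} changes by $O(n+nN\Lambda^{-1}\log\Lambda)$. From now on, $X$ denotes the truncated input.

\emph{Step 3: passage to parallel channels.} Apply Lemma~\ref{dec}(b) to the second term of \eqref{four}, with input $\diag(b)^{1/2}X$ and $U=(Q,V)$. Call the resulting vector $s$. Apply it to the third term, with input $\diag(e)^{1/2}X/\sigma$ and $U=(Q,e)$. Call the resulting vector $\sigma^2t$. Realize both on one probability space and put $T=(Q,s,t)$. Then $H(s,t)=O(n)$. By (F3), both lower bounds remain valid when their parallel-channel terms are conditioned on all of $T$.

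For each slot, take $(\nu_\tau,t'_\tau)$ from Step 1 for $(s_\tau,t_\tau)$. Let $s'_\tau$ be the quantile of $\nu_\tau$ at one independent uniform variable, shared by all slots. Given $T$, the values of $s'$ are totally ordered. Bound the first and fourth terms of \eqref{four} by (F3) and Lemma~\ref{dec}(a), using $s'$ and $\sigma^2t'$. In the fourth term, use a copy of Eve's pattern that is independent of $(T,V,X)$.

We next replace both patterns by i.i.d.\ ones. A uniform pattern of size $\rho N$ can be coupled to an i.i.d.\ pattern at mean Hamming distance at most $\sqrt N$. In the third term, the pattern may also depend on $(T,V,X)$, but their mutual information is at most $H(s,t)$. By (F5), there is an i.i.d.\ pattern $\tilde e$, independent of $(T,V,X)$, with
\[
\E d_H(e,\tilde e)=O(\sqrt{nN})=o(N).
\]
This is the only use of $n=o(N)$. By (F2) and (F3),
\[
I(X;X[te]|T,e)\ge I(X;X[t\tilde e]|T,\tilde e)-n\log(1/\eta)\,\E d_H(e,\tilde e)-N\log2 .
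\]
The loss is $o(nN)$. By (F2), the same is true of the replacement in the fourth term.

In the hybrid case, truncation and conditioning also disturb the AN. The original AN has mutual information $O(n)$ with the collection of $T$, $V$, and the truncated data rows. By (F5), it can be replaced by fresh Gaussian AN independent of this collection. By Cauchy--Schwarz on the truncated slots, the mean squared change in $X$ is $O(n+nN\Lambda^{-1/2})$. All SNRs are at most $(\alpha+1)\vee((\beta+1)/\sigma^2)$. So (F4), with $\delta=\Lambda^{-1/4}$, bounds the loss by $nN(O(\Lambda^{-1/4})+o(1))$.

\emph{Step 4: conclusion.} Up to these errors, $D$ is at most the mean over $T$ of the left side of \eqref{parineq}, plus
\[
N\E\sum_\tau\left[s'_\tau-s_\tau-\alpha\log\frac{s'_\tau}{s_\tau}+\sigma^2(t'_\tau-t_\tau)-\beta\log\frac{t'_\tau}{t_\tau}\right].
\]
Given $T$, apply Lemma~\ref{par} to the free beams. The fixed AN beams contribute their exact Gaussian terms. In each slot, average the pairs $(m_{j\tau},m^\circ_{j\tau})$ over each free class, and apply Lemma~\ref{red}. This gives a design $\theta_\tau$ with
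\[
\pi(\theta_\tau)\le N^{-1}\E[\|X_\tau\|^2|T]\le2\Lambda .
\]
By \eqref{cert}, slot $\tau$ contributes at most $N[\mathcal C+\epsilon+\lambda(\pi(\theta_\tau)-P)]$. Summing and using the power constraint, we get
\[
D/(nN)\le\mathcal C+C_\Lambda\epsilon+O(\Lambda^{-1/4})+o(1),
\]
uniformly over inputs. Let $N\to\infty$, then $\epsilon\to0$, then $\Lambda\to\infty$.

\subsection{Converse for $\sigma=0$}

Adding noise at Eve cannot decrease $C_S$. It therefore suffices to prove $\limsup_{\sigma\downarrow0}\mathcal C_\sigma(P)\le\mathcal C_0(P)$, where $q_0$ is held fixed. Given $\theta$, form $\theta_\delta$ by adding $\delta>0$ to $p_i,p_i',q_i$ in each free class.

Bob's part of $R$ falls by at most $\alpha\delta$, since his minimizers are at most $\alpha$. Eve's part, $\min\Phi^E_\theta-\min\Phi^E_{\theta^\circ}$, does not increase. Indeed, by (F6) it is a minimum, over choices of branches in \eqref{f}, of limits of
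\[
N^{-1}\E[r(\mathcal S)+\log\det\Sigma_{\mathcal S}-\log\det\Sigma^\circ].
\]
Since $\Sigma_{\mathcal S}\succeq\Sigma^\circ$, adding the same positive semidefinite matrix to both covariances cannot increase this quantity.

For $\theta_\delta$, all AN powers are bounded below. Since $\beta<w_1+w_2$, both of Eve's functions are increasing beyond some $t_\delta$ that depends on neither $\theta$ nor $\sigma$. Setting $\sigma=0$ thus changes $R(\theta_\delta)$ by at most $\sigma^2t_\delta$. Hence
\[
\mathcal C_\sigma(P)\le\mathcal C_0(P+\delta)+\alpha\delta+\sigma^2t_\delta .
\]
Let $\sigma\to0$ and then $\delta\to0$, using continuity of the concave function $\mathcal C_0$. This proves (b).

\section{Proof of Theorem~\ref{th2}}\label{appC}

Consider one slot at either receiver, with $M$ rows. Let $\Sigma$ be the covariance of AN plus thermal noise. Let $F$ be the $M\times M_t$ standard Gaussian fading block of the data beams. After whitening, the SNR matrix is $\Gamma=F^H\Sigma^{-1}F/N$. It acts on the data vector $x$ at Bob, and on $\diag(e)^{1/2}x$ at Eve.

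By (F6), $N^{-1}\Tr\Sigma^{-1}\to\gamma$ in probability, where $\gamma=s_0$ for Bob and $\gamma=t_0$ for Eve. Since $F$ is independent of $\Sigma$,
\[
\E\big\|\Gamma-(N^{-1}\Tr\Sigma^{-1})I\big\|_F^2=M_t^2N^{-2}\,\E\Tr\Sigma^{-2}=o(M_t).
\]
Moreover, $\E\Tr\Gamma=O(M_t)$ and $\E\Tr\Gamma^{-1}\le NM_t\,\E\|\Sigma\|_{\rm op}/(M-M_t)=O(M_t)$. These bounds give uniform integrability, so the eigenvalues of $\Gamma$ satisfy $\E\sum_i|\log(\lambda_i/\gamma)|=o(M_t)$.

Apply (F2) in the eigenbasis of each $\Gamma$. Replacing $\Gamma$ by $\gamma I$ in all slots changes each term of \eqref{four}, with $X$ restricted to the data beams, by $o(nM_t)$. This holds uniformly over all inputs. It remains to treat parallel channels with SNRs $s_0$ and $t_0e_j$. Gaussian inputs give \eqref{gauss}. For \eqref{few}, we follow the idea of \cite{GLE,LPV}.

For the converse, fix $e$, let $J(S)=I(X;X[S]|Q)$, and put $P_{j\tau}=\E|X_{j\tau}|^2$. Raising Bob's levels to $s_0\vee t_0e$ and using (F1) gives
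\begin{align*}
I(V;X[s_0]|Q)-I(V;X[t_0e]|Q)&\le J(s_0\vee t_0e)-J(t_0e)\\
&\le\sum_{j,\tau}\big[\ell(P_{j\tau}s_0)-\ell(P_{j\tau}t_0e_j)\big]^+ .
\end{align*}
Each summand is concave and nondecreasing in $P_{j\tau}$. Averaging over $e$ and applying Jensen's inequality gives the upper bound in \eqref{few}.

For achievability, give each beam an independent Gaussian codebook of power $p$ with $\lceil\exp(n\ell(ps_0))\rceil$ words. Let $V$ be the indices. Bob's information density on one beam has mean $n\ell(ps_0)$ and variance at most $2n$. The one-beam version of \eqref{ach} gives him information at least $n\ell(ps_0)-\sqrt{2n}-\log2$. Eve's information on beam $j$ is at most $n\min\{\ell(ps_0),\ell(pt_0e_j)\}+\log2$. Subtracting and averaging over $e$ proves \eqref{few}.

\end{document}
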